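\documentclass[10pt]{article}
\usepackage{amsmath, amsthm, amsfonts, amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}

\def\e{\varepsilon}
\def\ii{{\rm i}}
\def\ee{{\rm e}}
\def\dtau{\partial^{(\tau)}}
\def\Ahom{A_{\rm hom}^{(\tau)}}
\def\Aeps{A_\e^{(t)}}

\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{\sc Norm-resolvent convergence of one-dimensional high-contrast periodic problems by variation of constants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
We give a short proof of the Cherednichenko--Kiselev resolvent estimate, of order $\e^2$ in the operator norm, for periodic differential operators on the line with high-contrast coefficients. Written as a first-order system, the problem on a fibre depends linearly on $\e^2,$ and at $\e=0$ it is the resolvent equation of the homogenised operator. One Green function therefore represents both resolvents, and the estimate follows from the mean value theorem. The equivalence of the limit to a Kronig-Penney model of $\delta'$-type is obtained by a factorisation.
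\end{abstract}

\section{Introduction}
\label{intro_section}

For uniformly elliptic operators with periodic coefficients, homogenisation comes with error bounds in the operator norm, see {\it e.g.} \cite{BirmanSuslina}. When the coefficients on one component of the composite are of the order of the squared period, uniform ellipticity is lost, the limit spectrum has gaps \cite{Zhikov2000}, and such bounds require different arguments \cite{CC}, \cite{CKS}. The one-dimensional problem of this kind is
\begin{equation}
A_\e u-zu=f,\qquad A_\e u:=-\bigl(a^\e(x/\e)u'\bigr)',\qquad f\in L^2({\mathbb R}),
\label{orig_problem}
\end{equation}
where $a^\e$ has period one and
\[
a^\e(y)=\begin{cases}a_1,& y\in[0,l_1),\\ \e^2,& y\in[l_1,l_1+l_2),\\ a_3,& y\in[l_1+l_2,1).\end{cases}
\]
Here $a_1,a_3>0,$ and the lengths $l_1,$ $l_2,$ $l_3:=1-l_1-l_2$ are positive. The middle interval is called ``soft'' and the other two ``stiff''.

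The limit of the spectrum of $A_\e$ was found in \cite{CCG}. Cherednichenko and Kiselev \cite[Corollary 5.5]{CK} then proved that the fibres $\Aeps$ of $A_\e$ satisfy
\begin{equation}
\bigl\|\bigl(\Aeps-z\bigr)^{-1}-J^*\bigl(\Ahom-z\bigr)^{-1}J\bigr\|\le C\e^2,\qquad \tau=\e t,
\label{main_est}
\end{equation}
uniformly in the quasimomentum, with an explicit operator $\Ahom$ and an explicit co-isometry $J.$ Their proof uses boundary triples, the Kre\u\i n formula and an intermediate family of generalised resolvents. A shorter, variational proof of an estimate of this type at $z=-1$ is due to Cherdantsev, Cherednichenko and Cooper \cite{CCC}; see \cite{CKS} for an abstract variational theory. The variational approach depends on a coercivity inequality that is uniform in the quasimomentum.

The proof below needs no such inequality and no asymptotic expansion. After rescaling to the unit cell, the stiff coefficients become $a_j/\e^2$ and blow up. However, the first-order system for the solution and its flux contains only their reciprocals $\e^2/a_j.$ We may therefore set $\e=0$ in this system, and what results is exactly the problem solved by the second term in (\ref{main_est}). Variation of constants gives a Green function that is smooth in $\e^2$ as long as one scalar denominator does not vanish. At $\e=0$ the zeros of this denominator are given by the limit dispersion relation. The tools are classical, and their sources are listed in Section \ref{discussion}.

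Section \ref{setting} defines the objects in (\ref{main_est}). The entire proof occupies Sections \ref{preliminary} and \ref{main_section}, and the result is Theorem \ref{main_theorem}. It allows $a_1\neq a_3,$ and, unlike \cite{CK}, it does not exclude $z=0$ or the Dirichlet eigenvalues of the soft interval unless they solve the dispersion relation. In Section \ref{Kronig_Penney} we recover the Kronig-Penney form of the limit, also due to \cite{CK}.

Throughout, $z=k^2,$ and all functions of $k$ that occur are even. We write $\sigma(A)$ for the spectrum of $A,$ take inner products to be linear in the first argument, and set
\[
l:=l_2,\qquad m:=l_1+l_3=1-l,\qquad \tau:=\e t,\qquad w:=\ee^{-\ii m\tau},\qquad \dtau:=\frac{d}{dy}+\ii\tau.
\]

\section{Fibre operators and the homogenised operator}
\label{setting}

We identify elements of $L^2(0,\e)$ with their $\e$-periodic extensions. The Gelfand transform (see {\it e.g.} \cite[Section XIII.16]{RS}) represents $A_\e$ as the direct integral over $t\in[0,2\pi\e^{-1})$ of the non-negative self-adjoint operators
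\[
\Aeps g=-\Bigl(\frac{d}{dx}+\ii t\Bigr)a^\e(x/\e)\Bigl(\frac{d}{dx}+\ii t\Bigr)g
\]
in $L^2(0,\e).$ The domain of $\Aeps$ consists of the $\e$-periodic functions $g$ for which both $g$ and $a^\e(\cdot/\e)(g'+\ii tg)$ belong to $W^{1,2}_{\rm loc}({\mathbb R}).$

\begin{definition}[\cite{CK}]
\label{Ahom_def}
The operator $\Ahom$ in $H_{\rm hom}:=L^2(0,l)\oplus{\mathbb C}$ is defined on the pairs $(v,\beta)$ with $v\in W^{2,2}(0,l)$ and
\begin{equation}
v(0)=w\,v(l)=\beta/\sqrt m
\label{quasi_cond}
\end{equation}
by the formula
\[
\Ahom(v,\beta)=\Bigl(-\bigl(\dtau\bigr)^2v,\ \ m^{-1/2}\bigl(w\,\dtau v(l)-\dtau v(0)\bigr)\Bigr).
\]
\end{definition}

\begin{definition}[\cite{CK}]
\label{J_def}
Let $\psi$ be the $\e$-periodic function equal to $(\e m)^{-1/2}\ee^{\ii t(\e l_1-x)}$ on $(-\e l_3,\e l_1)$ and to zero on $\bigl(\e l_1,\e(l_1+l_2)\bigr).$ The operator $J:L^2(0,\e)\to H_{\rm hom}$ is given by
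\[
Jg=(v,\beta),\qquad v(y)=\sqrt\e\,g\bigl(\e(y+l_1)\bigr),\qquad \beta=\langle g,\psi\rangle.
\]
\end{definition}

In the notation of \cite{CK} one has $\psi=\psi^{(t)}$ and $J=\Psi^{(t)}\Phi_\e\widetilde P_\psi,$ so (\ref{main_est}) is the inequality of \cite[Corollary 5.5]{CK}. Finally, the limit dispersion relation defines the sets
\begin{equation}
S^{(\tau)}:=\bigl\{z\in{\mathbb C}:\ \Delta(z)=2\cos\tau\bigr\},\qquad \Delta(z):=2\cos kl-km\sin kl.
\label{dispersion}
\end{equation}
The function $\Delta$ is entire in $z$ and non-constant.

\section{Preliminary observations}
\label{preliminary}

\subsection{One system for both operators}

Choose the cell $Q:=(-m,l),$ which has length one, stiff part $(-m,0)$ and soft part $(0,l).$ The formula
\[
(Ug)(y):=\sqrt\e\,\ee^{\ii\tau y}g\bigl(\e(y+l_1)\bigr)
\]
defines a unitary operator $U:L^2(0,\e)\to L^2(Q).$ For $\eta\ge0$ put
\[
r_\eta:=\eta/a_3\ \text{ on }(-m,-l_1),\qquad r_\eta:=\eta/a_1\ \text{ on }(-l_1,0),\qquad r_\eta:=1\ \text{ on }(0,l).
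\]
Given $f\in L^2(Q),$ consider the following problem for $u,p\in W^{1,2}(Q)$:
\begin{equation}
u'=r_\eta\,p,\qquad p'=-zu-f,\qquad u(l)=\ee^{\ii\tau}u(-m),\qquad p(l)=\ee^{\ii\tau}p(-m).
\label{system}
\end{equation}
If it has a unique solution for every $f,$ we say that it is uniquely solvable and write $u=G_\eta f.$

\begin{lemma}
\label{system_lemma}
1. If (\ref{system}) is uniquely solvable for $\eta=\e^2,$ then $\Aeps-z$ is bijective and
\[
\bigl(\Aeps-z\bigr)^{-1}=U^*G_{\e^2}U.
\]
2. If (\ref{system}) is uniquely solvable for $\eta=0,$ then $\Ahom-z$ is bijective and
\[
J^*\bigl(\Ahom-z\bigr)^{-1}J=U^*G_0U.
\]
\end{lemma}

\begin{proof}
1. For $u=Ug$ one has $u'=\e\,U(g'+\ii tg),$ and $r_{\e^2}(y)=\e^2/a^\e(y+l_1).$ Hence
\[
p:=u'/r_{\e^2}=\e^{-1}U\bigl[a^\e(\cdot/\e)(g'+\ii tg)\bigr].
\]
Thus $g\in\dom\Aeps$ exactly when $u,p$ lie in $W^{1,2}(Q)$ and satisfy the boundary conditions in (\ref{system}), and then $U\Aeps g=-p'.$ So (\ref{system}) is the equation $(\Aeps-z)g=U^*f.$

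2. The function $U\psi$ equals $m^{-1/2}$ on $(-m,0)$ and zero on $(0,l).$ Therefore $E:=UJ^*$ is the isometry
\[
E(v,\beta)=\begin{cases}\beta/\sqrt m&\text{on }(-m,0),\\ \ee^{\ii\tau y}v&\text{on }(0,l),\end{cases}
\qquad\text{and}\qquad
E^*f=\Bigl(\ee^{-\ii\tau y}f\big|_{(0,l)},\ m^{-1/2}\int_{-m}^0f\Bigr).
\]
Let $\eta=0.$ On $(-m,0),$ the two differential equations say that $u$ is constant, so that $u=E(v,\beta)$ for some $(v,\beta),$ and that $p(y)=p(0)+\int_y^0(zu+f).$ On $(0,l),$ they say that $p=\ee^{\ii\tau y}\dtau v$ and
\begin{equation}
-\bigl(\dtau\bigr)^2v-zv=\ee^{-\ii\tau y}f.
\label{first_component}
\end{equation}
In particular, $p$ is determined by $u$ and $f.$ Since $\ee^{-\ii\tau}\ee^{\ii\tau l}=w,$ the continuity of $u$ at zero and the boundary condition for $u$ amount to (\ref{quasi_cond}). The boundary condition for $p$ reads
\begin{equation}
w\,\dtau v(l)=\dtau v(0)+z\sqrt m\,\beta+\int_{-m}^0f.
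\label{second_component}
\end{equation}
Now (\ref{first_component}) and (\ref{second_component}) are the two components of the equation
\[
\bigl(\Ahom-z\bigr)(v,\beta)=E^*f,
\]
so $u=E(v,\beta)$ puts its solutions in one-to-one correspondence with those of (\ref{system}). As $E^*$ is onto, $\Ahom-z$ is bijective and $G_0=E(\Ahom-z)^{-1}E^*.$
\end{proof}

\subsection{The Green function}

Let $W(y)=W(y;\eta,z)$ be the fundamental matrix of (\ref{system}):
\[
W'=\begin{pmatrix}0&r_\eta\\-z&0\end{pmatrix}W,\qquad W(-m)=I.
\]
It is a product of at most three exponentials of traceless matrices whose entries are affine in $\eta$ and $z.$ Hence $\det W=1,$ and both $W$ and $\partial W/\partial\eta$ are jointly continuous in $(y,\eta,z).$ Set
\[
T:=W(l),\qquad D(\eta,z,\tau):=2\cos\tau-\tr T.
\]
At $\eta=0$ we have
\[
T=\begin{pmatrix}\cos kl&k^{-1}\sin kl\\-k\sin kl&\cos kl\end{pmatrix}\begin{pmatrix}1&0\\-zm&1\end{pmatrix},
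\]
and so
\begin{equation}
D(0,z,\tau)=2\cos\tau-\Delta(z).
\label{D0}
\end{equation}

\begin{lemma}
\label{Green_lemma}
If $D(\eta,z,\tau)\neq0,$ then (\ref{system}) is uniquely solvable and $G_\eta$ is the integral operator with kernel
\begin{equation}
{\mathcal G}_\eta(y,s)=\Bigl[W(y)\Bigl(\bigl(T-\ee^{\ii\tau}I\bigr)^{-1}T-{\bf 1}_{\{s<y\}}I\Bigr)W(s)^{-1}\Bigr]_{12},\qquad y,s\in Q.
\label{Green}
\end{equation}
\end{lemma}

\begin{proof}
Put $F(y):=\int_{-m}^yW(s)^{-1}\bigl(0,f(s)\bigr)^\top ds.$ By variation of constants, the solutions of the differential equations in (\ref{system}) are $(u,p)^\top=W(\xi-F),$ $\xi\in{\mathbb C}^2.$ The boundary conditions become $(T-\ee^{\ii\tau}I)\xi=TF(l).$ Since $\det T=1,$
\begin{equation}
\det\bigl(T-\ee^{\ii\tau}I\bigr)=1-\ee^{\ii\tau}\tr T+\ee^{2\ii\tau}=\ee^{\ii\tau}D.
\label{det}
\end{equation}
Thus $\xi$ is uniquely determined, and substituting it gives (\ref{Green}).
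\end{proof}

\section{Comparison of the resolvents and the main result}
\label{main_section}

\begin{theorem}
\label{main_theorem}
For every compact $K\subset{\mathbb C}$ and $\rho>0$ there are constants $\e_0,C>0,$ depending only on $K,$ $\rho$ and the numbers $a_j,$ $l_j,$ with the following property. Let $\e\in(0,1],$ $t\in[0,2\pi\e^{-1}),$ $\tau=\e t,$ and let $z\in K$ satisfy $\dist(z,S^{(\tau)})\ge\rho.$ If either $\e\le\e_0$ or $\dist\bigl(z,\sigma(\Aeps)\bigr)\ge\rho,$ then both resolvents below exist and
\[
\bigl\|\bigl(\Aeps-z\bigr)^{-1}-J^*\bigl(\Ahom-z\bigr)^{-1}J\bigr\|\le C\e^2.
\]
\end{theorem}

\begin{proof}
Denote by $\Lambda$ the set of pairs $(z,\tau)\in K\times[0,2\pi]$ with $\dist(z,S^{(\tau)})\ge\rho.$

I. \emph{The denominator is bounded away from zero.} We claim that $|D(0,z,\tau)|\ge2c$ on $\Lambda$ for some $c>0.$ Otherwise, by (\ref{D0}), some sequence $(z_n,\tau_n)\in\Lambda$ converges to a point $(z,\tau)$ with $\Delta(z)=2\cos\tau.$ By the open mapping theorem, $\Delta$ takes the value $2\cos\tau_n$ in the disc of radius $\rho/2$ about $z$ for all large $n.$ Then $\dist(z_n,S^{(\tau_n)})<\rho$ for large $n,$ a contradiction.

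By continuity, $W$ and $\partial W/\partial\eta$ are bounded for $(y,\eta,z)\in\overline Q\times[0,1]\times K.$ In particular $\partial D/\partial\eta$ is bounded, so there is $\e_0\in(0,1]$ such that
\[
|D(\eta,z,\tau)|\ge c,\qquad 0\le\eta\le\e_0^2,\quad(z,\tau)\in\Lambda.
\]
Lemmas \ref{system_lemma} and \ref{Green_lemma} apply for all these values of the parameters.

II. \emph{The mean value theorem.} By Cramer's rule and (\ref{det}), the kernel (\ref{Green}) is a fixed polynomial in $1/D,$ $\ee^{\pm\ii\tau},$ ${\bf 1}_{\{s<y\}}$ and the entries of $W(y),$ $W(s),$ $T.$ All of these are bounded, together with their derivatives in $\eta.$ Hence $|{\mathcal G}_\eta|+|\partial{\mathcal G}_\eta/\partial\eta|\le C_1,$ uniformly in $y,s\in Q,$ $\eta\in[0,\e_0^2]$ and $(z,\tau)\in\Lambda.$ Since $Q$ has length one, for $\e\le\e_0$ we obtain
\[
\bigl\|\bigl(\Aeps-z\bigr)^{-1}-J^*\bigl(\Ahom-z\bigr)^{-1}J\bigr\|=\|G_{\e^2}-G_0\|\le\sup_{y,s\in Q}\bigl|{\mathcal G}_{\e^2}(y,s)-{\mathcal G}_0(y,s)\bigr|\le C_1\e^2.
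\]
If instead $\e>\e_0$ and $\dist\bigl(z,\sigma(\Aeps)\bigr)\ge\rho,$ the left-hand side is at most $\rho^{-1}+C_1\le(\rho^{-1}+C_1)\e_0^{-2}\e^2.$
\end{proof}

\begin{remark}[The range of $\e$]
\rm In \cite{CK} the estimate is stated for all $\e\in(0,1],$ with no condition on $\sigma(\Aeps).$ When $\e$ is not small, such a condition has to be understood, because the resolvent may fail to exist. For example, let $a_1=a_3=\e=1,$ $l=1/2$ and $t=\pi.$ Then $z=\pi^2$ is an eigenvalue of $\Aeps,$ with a constant eigenfunction. Yet $\Delta(z)=-\pi/2\neq2\cos\tau$ and $\sin kl\neq0,$ so this point is not excluded in \cite{CK}.

Our condition loses nothing. If (\ref{main_est}) holds with a constant $C'$ at some $\e\in(0,1]$ and $(z,\tau)\in\Lambda,$ then $\|(\Aeps-z)^{-1}\|\le C'+C_1,$ that is, $\dist\bigl(z,\sigma(\Aeps)\bigr)\ge(C'+C_1)^{-1}.$ Thus the theorem, with a smaller $\rho$ if necessary, covers every case in which the statement of \cite{CK} can hold. In particular, it covers all $\e\in(0,1]$ when $K$ does not meet $[0,\infty).$
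\end{remark}

\begin{remark}[Sharpness]
\rm Fix a non-zero $\varphi\in C_0^\infty(-l_1,0)$ with zero mean, and let $f=-a_1\varphi''-\e^2z\varphi.$ The pair $(\e^2\varphi,a_1\varphi')$ solves (\ref{system}) with $\eta=\e^2,$ while $E^*f=0.$ Hence $(G_{\e^2}-G_0)f=\e^2\varphi.$ Since $\|f\|$ stays bounded, the order $\e^2$ cannot be improved for any admissible $z$ and $\tau.$
\end{remark}

\section{The limit as a Kronig-Penney model of $\delta'$-type}
\label{Kronig_Penney}

This section is not needed for Theorem \ref{main_theorem}. Let ${\mathcal A}'$ be the operator $-d^2/dy^2$ in $L^2({\mathbb R})$ defined on the functions $P\in W^{2,2}({\mathbb R}\setminus l{\mathbb Z})$ with continuous derivative and
\[
P(nl+0)-P(nl-0)=mP'(nl),\qquad n\in{\mathbb Z}.
\]
Up to the dilation $y=lx,$ this is the operator ${\mathcal A}'_{\rm hom}$ of \cite[Section 6]{CK}. To find its fibres, impose $P(y+l)=\ee^{\ii\tau}P(y)$ and write $P=\ee^{\ii\tau y}q$ on $(0,l).$ This gives the operators $B^{(\tau)}=-(\dtau)^2$ in $L^2(0,l),$ $\tau\in[0,2\pi),$ defined on the functions $q\in W^{2,2}(0,l)$ with
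\begin{equation}
\dtau q(0)=w\,\dtau q(l)=m^{-1}\bigl(q(0)-w\,q(l)\bigr).
\label{deltaprime}
\end{equation}
Multiplication by $\ee^{\ii(\tau-\tau')y},$ where $\tau'=\tau+\pi\ ({\rm mod}\ 2\pi),$ carries $B^{(\tau)}$ into the operator $A'_{\rm hom}(\tau')$ of \cite{CK}.

We use two standard facts about a closed densely defined operator $L$ between Hilbert spaces, see \cite[Sections V.3.7, VI.2.7]{Kato} and \cite{Deift}. First, $L^*L$ and $LL^*$ are self-adjoint, with kernels $\ker L$ and $\ker L^*.$ Second, the partial isometry in the polar decomposition of $L$ is a unitary equivalence between their restrictions to the orthogonal complements of these kernels.

\begin{theorem}
\label{KP_theorem}
For each $\tau\in[0,2\pi),$ the operator $\Ahom$ is self-adjoint and there is a unitary operator $V_\tau:H_{\rm hom}\to L^2(0,l)$ such that $V_\tau\Ahom V_\tau^*=B^{(\tau)}.$
\end{theorem}

\begin{proof}
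Define $L(v,\beta):=\dtau v$ on the pairs with $v\in W^{1,2}(0,l)$ that satisfy (\ref{quasi_cond}). This is a closed densely defined operator from $H_{\rm hom}$ to $L^2(0,l).$ Testing with $v\in C_0^\infty(0,l)$ and $\beta=0$ shows that $\dom L^*\subset W^{1,2}(0,l).$ Integration by parts then gives $\dom L^*=W^{1,2}(0,l)$ and
\[
L^*q=\Bigl(-\dtau q,\ \ m^{-1/2}\bigl(w\,q(l)-q(0)\bigr)\Bigr).
\]
Hence $L^*L=\Ahom.$ The condition (\ref{quasi_cond}) for the pair $L^*q$ is (\ref{deltaprime}), so $LL^*=B^{(\tau)}.$ Both $\ker L$ and $\ker L^*$ are parametrised by the functions $b\,\ee^{-\ii\tau y}$ with $b=b\,\ee^{-\ii\tau},$ so they have the same dimension. Therefore the partial isometry in the polar decomposition of $L$ extends to the required unitary operator.
\end{proof}

\begin{corollary}
There are isometries ${\mathcal V}_\e$ of $L^2({\mathbb R})$ such that, for every compact $K\subset{\mathbb C}$ disjoint from the closed set $\Delta^{-1}([-2,2]),$ one has
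\[
\bigl\|(A_\e-z)^{-1}-{\mathcal V}_\e({\mathcal A}'-z)^{-1}{\mathcal V}_\e^*\bigr\|\le C\e^2
\]
for all $z\in K$ and all sufficiently small $\e.$
\end{corollary}

\begin{proof}
For $\tau\in(0,2\pi)$ the operator $L$ has the bounded inverse $L^{-1}q=(v,\sqrt m\,b),$ where
\[
v(y)=\ee^{-\ii\tau y}\Bigl(b+\int_0^y\ee^{\ii\tau s}q(s)\,ds\Bigr),\qquad b=\frac1{\ee^{\ii\tau}-1}\int_0^l\ee^{\ii\tau s}q(s)\,ds.
\]
This inverse is norm-continuous in $\tau.$ Its polar factor $V_\tau^*$ is the strong limit of $L^{-1}\bigl(|L^{-1}|+1/n\bigr)^{-1}$ as $n\to\infty,$ and so is measurable in $\tau.$ Let ${\mathcal V}_\e$ be the operator that acts as $J^*V_\tau^*$ from the fibres of ${\mathcal A}'$ to those of $A_\e.$ The fibre resolvents are uniformly bounded by the proof of Theorem \ref{main_theorem}, and the norm of a direct integral is the essential supremum of the norms of its fibres. The claim now follows from Theorems \ref{main_theorem} and \ref{KP_theorem}.
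\end{proof}

\section{Relation to earlier results}
\label{discussion}

1. The estimate (\ref{main_est}) and the equivalence in Theorem \ref{KP_theorem} are due to \cite{CK}, from which we take only the definitions. There the estimate is reached through two successive approximations. They involve the asymptotic inversion of two $3\times3$ matrices, a rank-one corrector, and a separate analysis for data on each of the three intervals. The poles of the $M$-matrix account for the exclusion of the Dirichlet eigenvalues, and the corrector is singular at $z=0.$ The matrix $W$ has no singularities, so neither restriction arises here.

\medskip

\noindent 2. The closest later result is \cite[Theorem 2.2]{CCC}. It gives the order $\e^2$ at $z=-1$ for bounded measurable coefficients, by means of an asymptotic series in the Sobolev norm. The variational approach, there and in \cite{CKS}, separates off the functions that are constant on the stiff component. It requires the stiff energy to be coercive on their orthogonal complement, uniformly in $\tau$; this is the Poincar\'e-type inequality of \cite{CCG}. To reach Theorem \ref{main_theorem} that way one must also identify the operator of the limit form, compute its spectrum, and pass from $z=-1$ to general $z.$

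In the present proof the splitting and the inequality are absent. The formula (\ref{Green}) treats all admissible $z$ at once and displays the dispersion relation as its denominator. It also gives more than (\ref{main_est}), namely uniform convergence of the integral kernels on $Q\times Q.$ The price is that the argument is confined to ordinary differential equations, whereas the variational method also works in higher dimensions.

\medskip

\noindent 3. None of our ingredients is new in itself. Sturm-Liouville problems written as systems in which the reciprocal of the leading coefficient may vanish on intervals go back to Atkinson \cite[Chapter 8]{Atkinson}. Goriunov and Mikhailets \cite{GM} derive norm-resolvent convergence, for singular potentials, from the uniform convergence of Green matrices of first-order systems. In the high-contrast setting, the exact dispersion relation and transfer matrices have been used to study spectra and eigenfunctions in \cite{CCG}, \cite{CCC} and \cite{ALLS}, and analyticity in the contrast is exploited in \cite{GKV}. What we add is the observation in Lemma \ref{system_lemma}: the whole approximating operator in (\ref{main_est}), including the identification $J,$ is the value at $\eta=0$ of the solution operator of (\ref{system}).

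\medskip

\noindent 4. The proof of Theorem \ref{KP_theorem} is an instance of the commutation method \cite{Deift}, and it replaces the calculation of Bloch and non-Bloch eigenfunctions in \cite{CK}. It shows that the $\delta'$-model is the equation for the flux $p$ in (\ref{system}) at $\eta=0.$ This agrees with the description of $\delta'$-interactions by Sturm-Liouville operators with a singular density in \cite{EKMT}.

\end{document}
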